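\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\1}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Sharp normal approximation for statistics of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
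The normal approximation to a nonlinear statistic improves when it is
adjusted by mixed moments of the linear part and the remainder. For
symmetric statistics of Hoeffding order $k$ in identically distributed
observations, Jing, Liu, Wang and Zhou recently bounded the resulting
Kolmogorov error by $C_k(\beta+\gamma)$, where $\beta$ is the Lyapunov
ratio and $\gamma$ is the variance of the remainder.
First, we prove a bound with an absolute constant for every
square-integrable function of independent observations. It needs no
symmetry, common distribution, third moments or bound on the order.
We deduce that the worst error for order $k$ has exact order
$\beta+\min\{k\sqrt{\gamma(\beta+\gamma)},k^{1/4}\sqrt\gamma\}$ for all
$k$ and all $\beta,\gamma\le1$. In particular, the best $C_k$ grows
linearly in $k$.
Secondly, we prove the rate $n^{-1/2}$ for jackknife Studentized
$U$-statistics of every order, assuming a moment of order $(2r+1)/(2r-1)$
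for the $r$th canonical kernel. None of these exponents can be lowered.
The proofs use Stein's equation, two concentration inequalities, and a
Fourier estimate in a weighted Hoeffding norm.
\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

For a sum of independent random variables, the Berry--Esseen theorem
describes the worst error of normal approximation up to an absolute
constant. We seek an equally complete description for a sum perturbed by
a nonlinear remainder. We also ask which moments are needed when the
statistic is divided by an estimate of its standard deviation.

The complexity of a remainder is measured by its Hoeffding decomposition
\cite{Hoeffding}, which writes it as an orthogonal sum of terms indexed
by sets of observations. The size of the largest set that occurs is the
Hoeffding order. A $U$-statistic has fixed order, whereas a general
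function of $n$ observations has components of all orders up to $n$.

Berry--Esseen bounds without a restriction on the order go back to van
Zwet \cite{vanZwet} and Friedrich \cite{Friedrich}. Alberink
\cite{Alberink} treated $U$-statistics of observations with different
laws. For $U$-statistics of order two with a nonrandom normalization, the
rate $n^{-1/2}$ requires the moment exponents $3$ and $5/3$
\cite{Friedrich,BGZ}. For the corresponding theory in higher orders, see
Koroljuk and Borovskich \cite{KB} and Bentkus and G\"otze \cite{BG}.

The distance to the standard normal law can be as large as the standard
deviation of the remainder. Alberink and Bentkus \cite{AB} showed for
order two that an explicit adjustment of the normal law reduces this
contribution to the variance. Bentkus, Jing and Zhou \cite{BJZ} obtained
such a bound for each fixed order, with a logarithmic loss, and raised
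the problem of extending it to general statistics
\cite[Section~5]{BJZ}. Jing, Liu, Wang and Zhou \cite{JLWZ} removed the
logarithm. Theirs is the closest earlier work. It assumes a symmetric
statistic of identically distributed observations, and its constant
depends on the order in an unspecified way.

For Studentized $U$-statistics of order two, the rate $n^{-1/2}$ was
proved under successively weaker conditions in
\cite{CV,Helmers,WJZ,BJZ}. The optimal exponents $3$ and $5/3$ were
reached in \cite{JLWZ}. Jirak and Wu \cite{JW} consider order two under
weak dependence. For general order, the bound of Leung, Shao and Zhang
\cite{LSZ} requires a third moment of the whole kernel.

Stein's method applies to general functions of independent variables; see
Chen and Shao \cite{CS}, Chatterjee \cite{Chatterjee}, Lachi\`eze-Rey and
Peccati \cite{LRP}, and, in several dimensions, Cai, Yang and Zhang
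\cite{CYZ}. These results concern the unadjusted normal law. We use the
method to identify the first-order effect of the remainder and to bound
what is left.

We obtain an adjusted normal approximation for all square-integrable
statistics of independent observations. Matching examples give the exact
order of its worst error, including the dependence on the Hoeffding
order. We then extend the Studentized bound of \cite{JLWZ} to all orders,
with optimal moment exponents.

\subsection{Main results}\label{sec:main}

Let $X_1,\ldots,X_n$ be independent random elements, with possibly
different laws. A \emph{statistic} is a measurable function of them.
Write $F_Y$ for the distribution function of $Y$, and $Z$ for a standard
normal variable, with distribution function $\Phi$ and density $\phi$.
The letters $C$ and $c$ denote positive constants, which are absolute
unless otherwise indicated. We write $a\asymp b$ if $cb\le a\le Cb$.

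Let $L_j=\ell_j(X_j)$ be centered, with variances $\sigma_j^2$ satisfying
$\sum_j\sigma_j^2=1$. Let $T$ be any square-integrable statistic, and put
\[
 S=L+T,\qquad L=\sum_jL_j,\qquad
 \beta=\sum_j\E\min\{L_j^2,|L_j|^3\}.
\]
Then $\beta\le\min\{1,\bar\beta\}$, where $\bar\beta=\sum_j\E|L_j|^3$.
Let $T=\sum_AT_A$ be the Hoeffding decomposition, with
$A\subset\{1,\ldots,n\}$. Thus $T_A$ depends only on $(X_j)_{j\in A}$ and
is canonical, that is, it integrates to zero in each of these variables.
We say that $T$ has \emph{order at most $k$} if $T_A=0$ for $|A|>k$. Set
\[
 \gamma_r=\sum_{|A|=r}\E T_A^2,\qquad
 \Gamma_s=\sum_{r\ge0}(r+1)^s\gamma_r,\qquad
 \gamma=\Gamma_0=\E T^2 .
\]
With $e_0=1$ and $e_r=\sum_{|A|=r}\prod_{j\in A}L_j$, define
\begin{equation}\label{eq:N}
 \kappa_r=\E(Te_r),\qquad
 N(x)=\Phi(x)+\sum_{r=0}^n(-1)^{r+1}\kappa_r\Phi^{(r+1)}(x).
\end{equation}

Call $(L,T)$ \emph{symmetric} if the observations are identically
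distributed, the $\ell_j$ coincide, and $T$ is centered and invariant
under permutations. For symmetric pairs of order at most $k$, the
function $N$ is the adjusted approximation of \cite{BJZ}, and
\cite[Theorem~1.1]{JLWZ} states that
\begin{equation}\label{eq:old}
 \norm{F_S-N}_\infty\le C_k(\bar\beta+\gamma).
\end{equation}
Our first theorem makes none of these assumptions.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $L$ and $T$ as above,
\begin{equation}\label{eq:main}
 \norm{F_S-N}_\infty\le C\Big\{\beta+\sqrt{(\beta+\Gamma_0)\Gamma_2}\Big\}.
\end{equation}
Moreover,
\begin{equation}\label{eq:unadjusted}
 \norm{F_S-\Phi}_\infty+\norm{N-\Phi}_\infty
 \le C\big\{\beta+(\Gamma_0\Gamma_1)^{1/4}\big\}.
\end{equation}
\end{theorem}

In particular, the error is bounded by a sum over the Hoeffding
components:
\begin{equation}\label{eq:additive}
 \norm{F_S-N}_\infty\le C\Big\{\beta+\sum_{r\ge0}(r+1)^2\gamma_r\Big\}.
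\end{equation}
For comparison with \eqref{eq:unadjusted}, the bound of
\cite[Theorem~2.1]{CS} and the Cauchy--Schwarz inequality give
$\norm{F_S-\Phi}_\infty\le C(\beta+\Gamma_1^{1/2})$.

The two estimates together are sharp over the whole range of parameters.
Let $\cR_k(b,v)$ be the supremum of $\norm{F_S-N}_\infty$ over all $n$
and all $(L,T)$ such that $T$ has order at most $k$, $\beta\le b$ and
$\gamma\le v$.

\begin{theorem}\label{thm:sharp}
For all $k\ge1$ and $0<b,v\le1$, with absolute constants,
\begin{equation}\label{eq:sharp}
 \cR_k(b,v)\asymp b+\min\Big\{k\sqrt{v(b+v)},\ k^{1/4}\sqrt v\Big\}.
\end{equation}
The same holds if the supremum is restricted to symmetric pairs with
$n\ge k$ and $\bar\beta\le b$.
\end{theorem}

By \eqref{eq:main}, one may take $C_k=Ck$ in \eqref{eq:old}. The choice
$b=v=k^{-3/2}$ in \eqref{eq:sharp} shows that no smaller order is
possible. The weights in \eqref{eq:additive} are optimal as well. If
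nondecreasing weights $w_r\ge1$ can replace $(r+1)^2$, then the choice
$b=k^{-3/2}$, $v=b/w_k$ gives $w_k\ge ck^2$.

We turn to Studentization. Let the $X_j$ be identically distributed, let
$n>m\ge2$, and let $h$ be an integrable symmetric kernel of $m$
variables. Write $X_A=(X_j)_{j\in A}$. The canonical kernels
$g_1,\ldots,g_m$ are defined by the Hoeffding decomposition
\[
 h(X_1,\ldots,X_m)=\theta+\sum_{\varnothing\ne A\subset\{1,\ldots,m\}}g_{|A|}(X_A).
\]
Assume that $0<\sigma^2=\E g_1(X_1)^2<\infty$. Let $U_n$ be the average
of $h(X_A)$ over all $m$-sets $A$, and $q_i$ the average over the
$m$-sets containing $i$. The jackknife estimator and the Studentized
statistic are
\[
 \widehat\sigma^2=\frac{n-1}{(n-m)^2}\sum_i(q_i-U_n)^2,\qquad
 \widehat S_n=\frac{\sqrt n\,(U_n-\theta)}{m\widehat\sigma},
\]
with any convention on $\{\widehat\sigma=0\}$.

\begin{theorem}\label{thm:student}
Let $p_r=(2r+1)/(2r-1)$. There is a constant $C_m$, depending only on
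$m$, such that
\begin{equation}\label{eq:student}
 \norm{F_{\widehat S_n}-\Phi}_\infty
 \le\frac{C_m}{\sqrt n}\sum_{r=1}^m
 \frac{\E|g_r(X_1,\ldots,X_r)|^{p_r}}{\sigma^{p_r}}.
\end{equation}
\end{theorem}

The exponents $3,5/3,7/5,\ldots$ are those of the theory with nonrandom
normalization \cite{KB,BG}. The case $m=2$ is \cite[Theorem~1.2]{JLWZ}.
Proposition~\ref{prop:student-sharp} shows that each exponent is optimal.
We do not determine the growth of $C_m$.

\subsection{Notation, proof strategy and organization}

Let $\E_j$ denote integration in $X_j$, and $\E_M$ integration in
$(X_j)_{j\in M}$. Let $(X_j')$ be an independent copy of the sample. For
a statistic $V$, let $V^j$ be its value when $X_j$ is replaced by $X_j'$,
and put $D_jV=V-\E_jV$ and $\Delta_jV=V-V^j$. We write $\Gamma_s(V)$ and
$\kappa_r(V)$ for the quantities of Section~\ref{sec:main} with $V$ in
place of $T$. For square-integrable $V$, we use the standard identities
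\begin{equation}\label{eq:energy}
\begin{gathered}
 \cE(V):=\sum_A|A|\,\E V_A^2=\sum_j\E(D_jV)^2=\tfrac12\sum_j\E(\Delta_jV)^2,\\
 \Gamma_1(V)=\E V^2+\cE(V),\qquad
 \E(LV)=\tfrac12\sum_j\E(\Delta_jL\,\Delta_jV).
\end{gathered}
\end{equation}
Let $H_r$ be the monic Hermite polynomials, so that
$\phi^{(r)}=(-1)^rH_r\phi$, $H_r'=rH_{r-1}$ and $\E H_r(Z)^2=r!$. Define
\[
 \tau_V=\sum_r\kappa_r(V)H_r,\qquad \partial V=\sum_j\E_j(L_jV).
\]
Then $N=\Phi-\phi\,\tau_T$. For a polynomial $q$, write
$\norm q=\{\E q(Z)^2\}^{1/2}$.

The proofs in \cite{BJZ,JLWZ} expand the characteristic function of $S$.
We apply Fourier analysis only to $L$. Our starting point is a
concentration inequality for $S$ in which the remainder costs $\cE(T)$
rather than its square root. With Stein's equation, it expresses
$F_S-\Phi$ through two expectations weighted by $T$ and $\partial T$. A
second concentration inequality replaces $S$ by $L$ in these
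expectations. Finally, we compare $\E(V\1\{L\le y\})$ with its Gaussian
counterpart. Taking absolute values frequency by frequency is too crude
here, so we use the near orthogonality of distant frequencies.

For Studentization, we split each kernel into a part with small variance
and a part with small absolute mean. As in \cite{BJZ,JLWZ}, we then
approximate the ratio by a statistic of fixed order. All errors are
dominated by one sum of squares, which the first concentration inequality
handles at the cost of its mean.

Section~\ref{sec:prelim} contains the preliminary estimates.
Theorems~\ref{thm:main} and~\ref{thm:sharp} are proved in
Section~\ref{sec:proof}. Section~\ref{sec:student} treats
Theorem~\ref{thm:student} and its optimality.

\section{Preliminary estimates}\label{sec:prelim}

We first record elementary bounds, then prove the concentration
inequalities, and close with the form of Theorem~\ref{thm:main} needed in
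Section~\ref{sec:student}.

\subsection{Coefficients and characteristic functions}

\begin{lemma}\label{lem:coeff}
Let $V$ be a square-integrable statistic and $q$ a polynomial.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\E e_r^2\le1/r!$, $\ \norm{\tau_V}^2\le\E V^2$ and
$\norm{\tau_V'}^2\le\cE(V)$.
\item $\tau_{\partial V}=\tau_V'$, and
$\Gamma_s(\partial V)\le\Gamma_{s+1}(V)$ for $s=0,1$.
\item $\sup_x\phi(x)q(x)^2\le C\norm q(\norm q+\norm{q'})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\E e_r^2=\sum_{|A|=r}\prod_{j\in A}\sigma_j^2\le1/r!$. Since
$e_r$ has only components of order $r$, it follows that
$r!\,\kappa_r(V)^2\le\sum_{|A|=r}\E V_A^2$. Summing with weights $1$ and
$r$ gives (i).

The Hoeffding components of $\partial V$ are
$(\partial V)_B=\sum_{j\notin B}\E_j(L_jV_{B\cup\{j\}})$. Hence
$\kappa_r(\partial V)=(r+1)\kappa_{r+1}(V)$. By the Cauchy--Schwarz
inequality, $\E(\partial V)_B^2\le\sum_{j\notin B}\E V_{B\cup\{j\}}^2$.
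Thus $\Gamma_s(\partial V)\le\sum_A|A|^{s+1}\E V_A^2$, which proves (ii).

On $[0,\infty)$ we have $(\phi q^2)'\le2\phi|qq'|$. For $x\ge0$ this
gives $\phi(x)q(x)^2\le\phi(0)q(0)^2+2\norm q\norm{q'}$. Also
$q(0)^2\le\int_0^1(q^2+2|qq'|)\,dz$, and $\phi\ge\phi(1)$ on $[0,1]$.
Negative $x$ are treated by reflection. This proves (iii).
\end{proof}

Put $\psi(u)=\min\{u^2,|u|^3\}$, $\beta_j=\E\psi(L_j)$ and
$\vartheta_j(t)=\E e^{\ii tL_j}$. We have
\begin{equation}\label{eq:psi}
 \psi(tu)\le t^2\max\{1,|t|\}\psi(u),\qquad
 \E\psi(|L_j|+|L_j^j|)\le16\beta_j,
\end{equation}
the latter because $\psi(|u|+|u'|)\le8\{\psi(u)+\psi(u')\}$.

\begin{lemma}\label{lem:cf}
For every $j$, $\sigma_j^3\le3\beta_j$. If $\beta\le1/16$ and
$|t|\le1/(16\beta)$, then
\begin{equation}\label{eq:decay}
 \sum_j\{1-|\vartheta_j(t)|\}\ge t^2/4 .
\end{equation}
\end{lemma}

\begin{proof}
Splitting at $|L_j|=1$ gives
$\sigma_j^2\le\beta_j^{2/3}+\beta_j\le2\beta_j^{2/3}$. Next,
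\[
 1-|\vartheta_j(t)|\ge\tfrac12\{1-|\vartheta_j(t)|^2\}
 =\tfrac12\E\{1-\cos(t\Delta_jL)\},
\]
and $1-\cos u\ge\{u^2-\psi(u)\}/2$. By \eqref{eq:psi}, the sum in
\eqref{eq:decay} is at least $\frac14t^2(2-16\beta\max\{1,|t|\})$.
\end{proof}

\subsection{Two concentration inequalities}

The first lemma follows the randomized concentration argument of Chen and
Shao \cite{CS}. We apply that argument to $S$ in place of $L$, and absorb
the increments of $T$ into a positive term.

\begin{lemma}\label{lem:conc}
For every statistic $W\ge0$ and every $y\in\R$,
\begin{equation}\label{eq:conc}
 \Pp(|S-y|\le W)\le C\Big\{\beta+\cE(T)+\E(|L|W)
 +\sum_j\E|\Delta_jL\,\Delta_jW|\Big\}.
\end{equation}
In particular, for every constant $\varepsilon\ge0$,
\begin{equation}\label{eq:conc0}
 \Pp(|S-y|\le\varepsilon)\le C\{\varepsilon+\beta+\cE(T)\}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\delta=16\beta\le1$. Let $g_w(z)$ be the point of
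$[-w-\delta,w+\delta]$ nearest to $z-y$. This function is nondecreasing
in $z$ and $1$-Lipschitz in each of $z$ and $w$. Put
\[
 G=g_W(S),\qquad d_j=g_W(S)-g_W(S^j),\qquad \pi_j=d_j\Delta_jS .
\]
Then $|\Delta_jG-d_j|\le|\Delta_jW|$ and $\pi_j\ge d_j^2$. Therefore
$|d_j\Delta_jT|\le\{\pi_j+(\Delta_jT)^2\}/2$, and so
$\pi_j\le2d_j\Delta_jL+(\Delta_jT)^2$. By \eqref{eq:energy},
\begin{equation}\label{eq:pi}
 \sum_j\E\pi_j\le4\E(LG)+2\sum_j\E|\Delta_jL\,\Delta_jW|+2\cE(T),
 \qquad \E(LG)\le\E(|L|W)+\delta .
\end{equation}

Let $\chi(u)=|u|\min\{|u|,\delta\}$ and $B=\{|S-y|\le W\}$. On $B$ we
have $\pi_j\ge\chi(\Delta_jS)$. Since $\chi(u+u')\le4\chi(u)+4u'^2$, the
sum $K=\sum_j\chi(\Delta_jL)$ satisfies
\[
 \E(\1_BK)\le4\sum_j\E\pi_j+8\cE(T).
\]
The inequality $u^2-\chi(u)\le\psi(u)/\delta$ and \eqref{eq:psi} give
$\E K\ge2-16\beta/\delta=1$. The summands of $K$ are independent, so
$\Var K\le2\delta^2$. Hence
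$\Pp(B)\le\Pp(B)\E K\le\E(\1_BK)+2\delta$. Now use \eqref{eq:pi}.
\end{proof}

The second inequality allows a weight. We use Esseen's bound
\cite[Lemma~1.16]{Petrov}: for any random variable $Y$ and any
$\varepsilon>0$,
\begin{equation}\label{eq:Esseen}
 \sup_z\Pp(|Y-z|\le\varepsilon)
 \le C\varepsilon\int_{|t|\le1/\varepsilon}|\E e^{\ii tY}|\,dt .
\end{equation}
For complex square-integrable statistics and $0\le\rho\le1$, let
\[
 \ip{V,G}_\rho=\sum_A\rho^{|A|}\E(V_A\overline{G_A}).
\]
This is the form associated with the usual noise operator; see
\cite[Chapter~8]{ODonnell}.

\begin{lemma}\label{lem:trace}
For every square-integrable statistic $V$, every $\varepsilon\ge\beta$
and every $y\in\R$,
\[
 \E\big(V^2\1\{|L-y|\le\varepsilon\}\big)
 \le C\varepsilon\sqrt{\Gamma_0(V)\Gamma_1(V)} .
\]
\end{lemma}

\begin{proof}
We may assume that $\varepsilon\le1/16$ and $\E V^2>0$. Put
$B=\{|L-y|\le\varepsilon\}$ and $G=V\1_B$. For a set $M$ of indices, the
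Cauchy--Schwarz inequality gives $(\E_MG)^2\le\E_M\1_B\cdot\E_MG^2$.
Apply \eqref{eq:Esseen} to $\sum_{j\in M}L_j$, with $16\varepsilon$ in
place of $\varepsilon$. We obtain
\[
 \sum_{A\cap M=\varnothing}\E G_A^2=\E(\E_MG)^2
 \le C\varepsilon\,\E G^2\int_{|t|\le1/(16\varepsilon)}
 \prod_{j\in M}|\vartheta_j(t)|\,dt .
\]
Let $M$ contain each index independently with probability $1-\rho$. The
left side averages to $\ip{G,G}_\rho$. By \eqref{eq:decay}, the product
averages to
$\prod_j\{1-(1-\rho)(1-|\vartheta_j(t)|)\}\le e^{-(1-\rho)t^2/4}$. Thus
$\ip{G,G}_\rho\le C\varepsilon(1-\rho)^{-1/2}\E G^2$. For $\lambda\ge1$,
integration against $\rho^{\lambda-1}d\rho$ gives
\[
 \sum_A\frac{\E G_A^2}{\lambda+|A|}\le C\varepsilon\lambda^{-1/2}\E G^2 .
\]
Since $\E G^2=\sum_A\E(G_AV_A)$, another application of the
Cauchy--Schwarz inequality yields
$\E G^2\le C\varepsilon\lambda^{-1/2}\{\lambda\Gamma_0(V)+\Gamma_1(V)\}$.
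Take $\lambda=\Gamma_1(V)/\Gamma_0(V)$.
\end{proof}

We pass to a random width by the dyadic truncation method of Maz'ya
\cite{Mazya}.

\begin{corollary}\label{cor:trace}
For every square-integrable statistic $W\ge0$ and every $y\in\R$,
\[
 \E\big(W\1\{W>\beta,\ |L-y|\le W\}\big)
 \le C\sqrt{\Gamma_0(W)\Gamma_1(W)} .
\]
\end{corollary}

\begin{proof}
For $i\ge0$, let $\varepsilon_i=2^i\beta$ and
$W_i=\min\{W,\varepsilon_i\}-\min\{W,\varepsilon_i/2\}$. On
$\{\varepsilon_i<W\le2\varepsilon_i\}$ we have
$W\le8W_i^2/\varepsilon_i$. By Lemma~\ref{lem:trace}, the expectation is
at most
\[
 \sum_i\frac8{\varepsilon_i}\E\big(W_i^2\1\{|L-y|\le2\varepsilon_i\}\big)
 \le C\sum_i\sqrt{\Gamma_0(W_i)\Gamma_1(W_i)} .
\]
The intervals $(\varepsilon_i/2,\varepsilon_i]$ are disjoint, so
$\sum_iW_i\le W$ and $\sum_i|\Delta_jW_i|\le|\Delta_jW|$. By
\eqref{eq:energy}, $\sum_i\Gamma_s(W_i)\le\Gamma_s(W)$ for $s=0,1$. The
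Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{A finite-order perturbation bound}

The results of this subsection are used only in
Section~\ref{sec:student}. Note that a sum of square-integrable
functions, each depending on at most $d$ observations, has order at most
$d$.

\begin{lemma}\label{lem:product}
Suppose that $|L_j|\le4$ for all $j$. If $V,G_1,\ldots,G_n$ are square
integrable and have order at most $d$, then
\begin{gather}
 \E\Big(\sum_jD_jG_j\Big)^2\le d\sum_j\E G_j^2,\label{eq:div}\\
 \sum_j\E(L_jV)^2+\E\Big(\sum_jL_jD_jV\Big)^2+\E(LV)^2\le C_d\E V^2 .
 \label{eq:product}
\end{gather}
\end{lemma}

\begin{proof}
The $A$-component of $\sum_jD_jG_j$ is $\sum_{j\in A}(G_j)_A$, which
gives \eqref{eq:div}. Writing $V=\E_jV+D_jV$, we get
$\E(L_jV)^2\le2\sigma_j^2\E V^2+32\E(D_jV)^2$, and $\cE(V)\le d\,\E V^2$.
The other two terms are bounded by \eqref{eq:div},
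Lemma~\ref{lem:coeff}(ii) and the identities
\[
 \sum_jL_jD_jV=\partial V+\sum_jD_j(L_jD_jV),\qquad
 LV=\sum_jD_j(L_j\E_jV)+\sum_jL_jD_jV .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:perturb}
Suppose that $|L_j|\le4$ for all $j$. Let $R$ and $V_1,\ldots,V_l$ be
square-integrable statistics of order at most $d$, and let
$W=\sum_iV_i^2$. If $|Y-L-R|\le W$ outside an event $B$, then
\[
 \norm{F_Y-\Phi}_\infty\le
 C_d\Big\{\beta+\E R^2+\sum_{r=0}^d|\kappa_r(R)|+\E W\Big\}+\Pp(B).
\]
\end{corollary}

\begin{proof}
By \eqref{eq:additive}, the first three terms bound
$\norm{F_{L+R}-\Phi}_\infty$. Also
\[
 |F_Y(x)-F_{L+R}(x)|\le\Pp(B)+\Pp(|L+R-x|\le W).
\]
We apply Lemma~\ref{lem:conc} with $T=R$. Its last two terms are
subadditive in $W$, so it is enough to bound them for a single square
$V^2$. By \eqref{eq:product}, $\E(|L|V^2)\le C_d\E V^2$. Since
$|\Delta_j(V^2)|\le|\Delta_jV|(|V|+|V^j|)$, exchanging $X_j$ and $X_j'$
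gives
\[
 \sum_j\E|\Delta_jL\,\Delta_j(V^2)|
 \le2\{2\cE(V)\}^{1/2}\Big\{\sum_j\E(L_j^2+\sigma_j^2)V^2\Big\}^{1/2}
 \le C_d\E V^2 .\qedhere
\]
\end{proof}

\section{Proof and optimality of Theorem~\ref{thm:main}}\label{sec:proof}

We linearize $F_S$ in $T$ and then compare the linear term with
$-\phi\,\tau_T$. The examples for Theorem~\ref{thm:sharp} are in
Section~\ref{sec:lower}.

\subsection{Reduction by Stein's equation}

Fix $x\in\R$ and let
\[
 f(z)=f_x(z)=\frac{\Phi(\min\{z,x\})\{1-\Phi(\max\{z,x\})\}}{\phi(z)} .
\]
With $f'(x)$ taken as the left derivative,
\begin{equation}\label{eq:stein}
 f'(z)-zf(z)=\1\{z\le x\}-\Phi(x).
\end{equation}
It is known that $0<f\le1$, that $|f'|\le1$, and that $zf(z)$ is
increasing \cite[Lemma~2.3]{CGS}. The limits of $zf(z)$ at $-\infty$ and
$+\infty$ are $\Phi(x)-1$ and $\Phi(x)$. Moreover, $f$ increases up to
$x$ and decreases afterwards. Hence both $g=f$ and $g=f'$ are left
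continuous, vanish at $+\infty$, and have total variation at most $2$.
Each can therefore be written as
\begin{equation}\label{eq:mixture}
 g(z)=\int\1\{z\le y\}\,\mu_g(dy),\qquad|\mu_g|(\R)\le2,
\end{equation}
with a signed measure $\mu_g$. A representation of this kind for $f'$ is
also used in \cite{Janisch}.

\begin{proposition}\label{prop:linear}
Let $N^*(x)=\Phi(x)-\E\{Tf_x(L)+\partial T\,f_x'(L)\}$. Then
\[
 \norm{F_S-N^*}_\infty\le C\big(\beta+\sqrt{\Gamma_0\Gamma_2}\big).
\]
\end{proposition}

\begin{proof}
We use $\Gamma_0\le\Gamma_1\le\sqrt{\Gamma_0\Gamma_2}$ throughout. Put
$S_j=\E_jS$ and $Y_j=D_jS=L_j+D_jT$. Since $\E L_jf(S_j)=0$,
\[
 \E L_jf(S)=\int_0^1\E\{L_jY_jf'(S_j+uY_j)\}\,du .
\]
On the other hand, $S^j=S_j+Y_j^j$ does not involve $X_j$. Integrating in
$X_j$ first, and then renaming $X_j'$ as $X_j$, we find
\[
 \E\{L_jY_jf'(S^j)\}=\E\big[\{\sigma_j^2+\E_j(L_jT)\}f'(S)\big].
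\]
Let $a_j=|L_j|+|L_j^j|$ and $b_j=|D_jT|+|(D_jT)^j|$. Subtract the last
two displays, sum over $j$, and use \eqref{eq:mixture}. This gives
\begin{align}
 \big|\E Lf(S)-\E(1+\partial T)f'(S)\big|
 &\le2\sup_y\sum_j\E\big[a_j(a_j+b_j)\1\{|S_j-y|\le a_j+b_j\}\big]\notag\\
 &\le4\sum_j\E b_j^2+4\sup_y\sum_j\E\big[a_j^2\1\{|S_j-y|\le2a_j\}\big].
 \label{eq:split}
\end{align}
In the second line we separated the cases $a_j\le b_j$ and $a_j>b_j$.

We have $\sum_j\E b_j^2\le4\cE(T)$. The variable $a_j$ is independent of
$S_j=L+(\E_jT-L_j)$, and $\cE(\E_jT-L_j)\le\cE(T)+\sigma_j^2$. By
\eqref{eq:conc0}, the $j$th term of the last sum in \eqref{eq:split} is
at most
\[
 C\,\E\big[a_j^2\big(\min\{a_j,1\}+\beta+\cE(T)+\sigma_j^2\big)\big]
 \le C\big\{\beta_j+\sigma_j^2(\beta+\cE(T))\big\}.
\]
Here we used \eqref{eq:psi} and $\sigma_j^4\le3\beta_j$. Thus
\eqref{eq:split} is at most $C(\beta+\Gamma_1)$. Since also
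$|\E T\{f(S)-f(L)\}|\le\Gamma_0$, equation \eqref{eq:stein} yields
\begin{equation}\label{eq:first}
 \big|F_S(x)-\Phi(x)+\E Tf(L)+\E\,\partial T\,f'(S)\big|\le C(\beta+\Gamma_1).
\end{equation}

It remains to replace $f'(S)$ by $f'(L)$. We may assume $\Gamma_0>0$. Put
\[
 \lambda=(\Gamma_2/\Gamma_0)^{1/4},\qquad W=|T|+|\partial T|/\lambda .
\]
Taking absolute values does not increase $\Gamma_0(\cdot)$ or
$\Gamma_1(\cdot)$, by \eqref{eq:energy}. Since
$\Gamma_1\le\lambda^2\Gamma_0$ and $\Gamma_2=\lambda^4\Gamma_0$,
Lemma~\ref{lem:coeff}(ii) gives $\Gamma_0(W)\le4\Gamma_0$ and
$\Gamma_1(W)\le4\lambda^2\Gamma_0$. Now
\[
 |\partial T|\1\{|L-y|\le|T|\}
 \le|\partial T|\1\{|L-y|\le\beta\}+\lambda W\1\{W>\beta,\ |L-y|\le W\}.
\]
By the Cauchy--Schwarz inequality and \eqref{eq:conc0} for $L$, the first
term has mean at most $C\sqrt{\beta\Gamma_1}\le C(\beta+\Gamma_1)$. By
Corollary~\ref{cor:trace}, the second has mean at most
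$C\lambda^2\Gamma_0=C\sqrt{\Gamma_0\Gamma_2}$. In view of
\eqref{eq:mixture}, twice the sum of these bounds dominates
$\E|\partial T\{f'(S)-f'(L)\}|$. Combine this with \eqref{eq:first}.
\end{proof}

\subsection{Gaussian approximation of the mixed moments}

\begin{proposition}\label{prop:mixed}
For every square-integrable statistic $V$ and every $y\in\R$,
\[
 \big|\E(V\1\{L\le y\})-\E(\tau_V(Z)\1\{Z\le y\})\big|
 \le C\sqrt{\beta\,\Gamma_1(V)} .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:coeff}(i), we may assume $\beta\le1/64$. Then
$1\le t_1\le t_2$, where $t_1=\beta^{-1/3}$ and $t_2=1/(16\beta)$.

\emph{Step 1: Fourier inversion.} The sine integral satisfies
\[
 \Big|\1\{z\le y\}-\frac12+\frac1\pi\int_0^{t_2}\frac{\sin t(z-y)}t\,dt\Big|
 \le\frac C{1+t_2|z-y|}.
\]
By \eqref{eq:conc0}, an interval of length $1/t_2$ has probability at
most $C\beta$ under the law of $L$. The same is true for $Z$. So the
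right side has mean square at most $C\beta$ under both laws. We may
therefore replace the two indicators by the truncated integrals, at a
cost of $C\sqrt{\beta\,\E V^2}$. Put
\[
 E_t=e^{\ii tL},\qquad G_t=e^{-t^2/2}\prod_j(1+\ii tL_j).
\]
Since $\E H_r(Z)e^{\ii tZ}=(\ii t)^re^{-t^2/2}$, we have
$\E\tau_V(Z)e^{\ii tZ}=\E(VG_t)$. In particular $\E\tau_V(Z)=\E V$. It
remains to bound $|\E(VJ)|$ for
\[
 J=\int_0^{t_2}e^{-\ii ty}(E_t-G_t)\,\frac{dt}t .
\]
Now $|\E(VJ)|^2\le\Gamma_1(V)\Gamma_{-1}(J)$, where
\[
 \Gamma_{-1}(J)=\sum_A\frac{\E|J_A|^2}{1+|A|}=\int_0^1\ip{J,J}_\rho\,d\rho .
\]
We show that $\Gamma_{-1}(J)\le C\beta$. By the triangle inequality for
the norm $\Gamma_{-1}^{1/2}$, the integral defining $J$ can be treated in
pieces. For an interval $I$ and a family $K_t$,
\begin{equation}\label{eq:gram}
 \Gamma_{-1}\Big(\int_Ie^{-\ii ty}K_t\,\frac{dt}t\Big)
 \le\int_I\int_I\int_0^1|\ip{K_s,K_t}_\rho|\,d\rho\,\frac{ds\,dt}{st}.
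\end{equation}
If $\mathsf f_j$ and $\mathsf g_j$ are functions of $X_j$, then
\begin{equation}\label{eq:factor}
 \Big\langle\prod_j\mathsf f_j,\prod_j\mathsf g_j\Big\rangle_\rho
 =\prod_j\ip{\mathsf f_j,\mathsf g_j}_\rho,\qquad
 \ip{\mathsf f_j,\mathsf g_j}_\rho
 =\rho\,\E\mathsf f_j\overline{\mathsf g_j}
 +(1-\rho)\,\E\mathsf f_j\,\E\overline{\mathsf g_j}.
\end{equation}
For $s,t\ge0$, let
\[
 \omega=\rho(s-t)^2+(1-\rho)(s^2+t^2)=(s-t)^2+2(1-\rho)st .
\]
Since $(1+s)(1+t)\le C(1+st)(1+|s-t|)$,
\begin{equation}\label{eq:kernel}
 \int_0^1e^{-\omega/8}\,d\rho\le\frac{Ce^{-(s-t)^2/8}}{1+st}
 \le\frac{Ce^{-(s-t)^2/16}}{(1+s)(1+t)} .
\end{equation}

\emph{Step 2: the range $[t_1,t_2]$.} Here we bound $E_t$ and $G_t$
separately. By \eqref{eq:factor} and \eqref{eq:decay},
\begin{align*}
 |\ip{E_s,E_t}_\rho|
 &\le\prod_j\Big\{\rho|\vartheta_j(s-t)|
 +(1-\rho)\frac{|\vartheta_j(s)|+|\vartheta_j(t)|}2\Big\}\le e^{-\omega/8},\\
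 \ip{G_s,G_t}_\rho&=e^{-(s^2+t^2)/2}\prod_j(1+\rho st\sigma_j^2)\le e^{-\omega/2}.
\end{align*}
In both cases \eqref{eq:kernel} bounds the right side of \eqref{eq:gram}
by
\[
 C\int_{t_1}^\infty\int_{t_1}^\infty e^{-(s-t)^2/16}(s^{-4}+t^{-4})\,ds\,dt
 \le Ct_1^{-3}=C\beta .
\]

\emph{Step 3: the range $(0,t_1]$.} In this range $t\sigma_j\le2$, by
Lemma~\ref{lem:cf}. Put
\begin{gather*}
 g_j(t)=e^{-t^2\sigma_j^2/2}(1+\ii tL_j),\qquad d_j(t)=e^{\ii tL_j}-g_j(t),\\
 m_j(t)=\E\min\{t^2L_j^2,t^4L_j^4\},\qquad m(t)=\sum_jm_j(t).
\end{gather*}
Write
$d_j(t)=(e^{\ii tL_j}-1-\ii tL_j)+(1-e^{-t^2\sigma_j^2/2})(1+\ii tL_j)$.
Taylor's formula gives
\begin{align*}
 |\E d_j(t)|&\le\E\psi(tL_j)+t^4\sigma_j^4\le Ct^2(1+t)\beta_j,\\
 |\E L_jd_j(t)|&\le2t^{-1}\E\psi(tL_j)+t^3\sigma_j^4\le Ct(1+t)\beta_j,\\
 \E|d_j(t)|^2&\le C\{m_j(t)+t^4\sigma_j^4\}\le Cm_j(t).
\end{align*}
The first two lines use \eqref{eq:psi} and
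$t\sigma_j^4\le6\beta_j$. The last uses
$t^2\sigma_j^2\le m_j(t)^{1/2}+m_j(t)$ and $m_j(t)\le4$.

For $s,t\in(0,t_1]$, let
\[
 \alpha_j=\ip{g_j(s),g_j(t)}_\rho,\quad \xi_j=\ip{d_j(s),g_j(t)}_\rho,\quad
 \eta_j=\ip{g_j(s),d_j(t)}_\rho,\quad \zeta_j=\ip{d_j(s),d_j(t)}_\rho .
\]
Then $0<\alpha_j\le e^{-\sigma_j^2\omega/2}$ and
$\xi_j=e^{-t^2\sigma_j^2/2}\{\E d_j(s)-\ii\rho t\,\E L_jd_j(s)\}$, with a
symmetric formula for $\eta_j$. Consequently
\begin{gather*}
 \sum_j|\xi_j|\le C\beta s(1+s+t)^2,\qquad
 \sum_j|\eta_j|\le C\beta t(1+s+t)^2,\\
 \sum_j|\zeta_j|\le C\sqrt{m(s)m(t)} .
\end{gather*}
All three sums are at most $C$, because $\beta t_1^3=1$ and
$m(t)\le t^2(1+t)\beta$. For $u,w\in[0,1]$, consider
\[
 \Psi(u,w)=\prod_j(\alpha_j+u\xi_j+w\eta_j+uw\zeta_j).
\]
By \eqref{eq:factor},
\[
 \ip{E_s-G_s,E_t-G_t}_\rho=\Psi(1,1)-\Psi(1,0)-\Psi(0,1)+\Psi(0,0)
 =\int_0^1\!\!\int_0^1\frac{\partial^2\Psi}{\partial u\,\partial w}\,du\,dw .
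\]
Since $\sigma_j^2\omega\le8$, the $j$th factor of $\Psi$ has modulus at
most $e^{-\sigma_j^2\omega/2}\{1+C(|\xi_j|+|\eta_j|+|\zeta_j|)\}$. A
product of all but one or two factors is therefore at most
$Ce^{-\omega/2}$ in modulus. Differentiating, we obtain
\begin{align*}
 |\ip{E_s-G_s,E_t-G_t}_\rho|
 &\le Ce^{-\omega/2}\Big\{\sum_j|\zeta_j|
 +\sum_i(|\xi_i|+|\zeta_i|)\sum_j(|\eta_j|+|\zeta_j|)\Big\}\\
 &\le Ce^{-\omega/2}\big\{\sqrt{m(s)m(t)}+\beta^2st(1+s+t)^4\big\}.
\end{align*}
Insert this in \eqref{eq:gram} and use \eqref{eq:kernel}. For the first
term apply $2ab\le a^2+b^2$, and for the second
$(1+s+t)^4\le C(1+s)(1+t)^3(1+|s-t|)^4$. The result is at most
\[
 C\int_0^\infty\frac{m(t)}{t^2(1+t)^2}\,dt+C\beta^2\int_0^{t_1}(1+t)^2\,dt .
\]
The second term is at most $C\beta$. So is the first, because for every
real $z$
\[
 \int_0^\infty\frac{\min\{t^2z^2,t^4z^4\}}{t^2(1+t)^2}\,dt
 \le\min\{z^2,2|z|^3\}\le2\psi(z).\qedhere
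\]
\end{proof}

\subsection{Completion of the proof}

By \eqref{eq:mixture}, Proposition~\ref{prop:mixed} remains true with $f$
or $f'$ in place of the indicator. Apply it to $V=T$ and to
$V=\partial T$. By Lemma~\ref{lem:coeff}(ii),
\[
 \big|N^*(x)-\Phi(x)+\E\{\tau_T(Z)f(Z)+\tau_T'(Z)f'(Z)\}\big|
 \le C\sqrt{\beta\Gamma_2}.
\]
Equation \eqref{eq:stein} shows that $(\phi f')'=\phi f$ on each side of
$x$, and that $f'$ jumps by $-1$ at $x$. Integration by parts gives
\[
 \E\{\tau_T(Z)f(Z)+\tau_T'(Z)f'(Z)\}=\phi(x)\tau_T(x).
\]
Thus $\norm{N^*-N}_\infty\le C\sqrt{\beta\Gamma_2}$, and
Proposition~\ref{prop:linear} proves \eqref{eq:main}.

For \eqref{eq:unadjusted}, Lemma~\ref{lem:coeff}(i) and (iii) give
$\norm{N-\Phi}_\infty\le C(\Gamma_0\Gamma_1)^{1/4}$. Let
$\varepsilon=\beta+(\Gamma_0\Gamma_1)^{1/4}$. By \eqref{eq:conc0} for $L$
and Corollary~\ref{cor:trace} with $W=|T|$,
\begin{align*}
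 |F_S(x)-F_L(x)|&\le\Pp(|L-x|\le\varepsilon)
 +\varepsilon^{-1}\E\big(|T|\1\{|T|>\beta,\ |L-x|\le|T|\}\big)\\
 &\le C\big(\varepsilon+\varepsilon^{-1}\sqrt{\Gamma_0\Gamma_1}\big)\le C\varepsilon .
\end{align*}
Finally, $\norm{F_L-\Phi}_\infty\le C\beta$ by \eqref{eq:main} with
$T=0$. This proves Theorem~\ref{thm:main}.\qed

\subsection{Optimality}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For order at most $k$ we have $\Gamma_s\le(k+1)^s\gamma$, so the upper
bound follows from Theorem~\ref{thm:main}. Let $\cR$ be the restricted
supremum. It suffices to bound $\cR$ below by a constant times each of
\begin{equation}\label{eq:three}
 b,\qquad\min\{kv,k^{1/4}\sqrt v\},\qquad\min\{k\sqrt{bv},k^{1/4}\sqrt v\}.
\end{equation}
In all examples $n$ is taken sufficiently large.

\emph{Step 1: the linear term.} Let $T=0$, and let $L_j=\pm b$ with
probability $1/(2nb^2)$ each and $L_j=0$ otherwise. Then $\bar\beta=b$.
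The interval $[-2,2]$ carries at least $3/4$ of the law of $L$ and
contains at most $5/b$ multiples of $b$. So $L$ has an atom of mass at
least $3b/20$, and $\cR\ge cb$.

\emph{Step 2: Gaussian examples.} For a polynomial $q$ of degree at most
$k$, put
\[
 \mathfrak d(q)=\sup_x\big|\Pp(Z+q(Z)\le x)-\Phi(x)+\phi(x)q(x)\big| .
\]
Take standard normal $X_j$, with $L_j=X_j/\sqrt n$ and $T=q(L)$. Then $T$
has order at most $k$, and Gaussian integration by parts gives
$\kappa_r=\binom nrn^{-r}\E q^{(r)}(Z)$. As $n\to\infty$, these numbers
tend to the Hermite coefficients of $q$. Hence $N\to\Phi-\phi q$
uniformly, while $\bar\beta\to0$. By Theorem~\ref{thm:main},
\begin{equation}\label{eq:gauss}
 \mathfrak d(q)\le Ck\norm q^2 .
\end{equation}
Also $\cR\ge\mathfrak d(q)$ whenever $\E q(Z)=0$ and $\norm q^2\le v$.

The function $a\mapsto\Phi(1/(1+a))$ has second derivative at least $c$
on $[0,1]$. Taking $q(z)=\sqrt v\,z$ and $x=1$, we get $\cR\ge cv$. With
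Step~1, this proves the theorem for bounded $k$. From now on, $k$ exceeds
a large absolute constant.

Let $\bar H_r=H_r/\sqrt{r!}$. Let $P_0$ and $P_1$ be the positive
multiples, of norm one, of
\[
 \sum_{1\le r<k}\bar H_r(0)\bar H_r\qquad\text{and}\qquad
 \sum_{1\le r<k}\bar H_r'(0)\bar H_r .
\]
Both are centered, $P_0$ is even and $P_1$ is odd. Since
$\bar H_{2i}(0)^2=\binom{2i}i4^{-i}\asymp(i+1)^{-1/2}$ and
$\bar H_r'=\sqrt r\,\bar H_{r-1}$,
\[
 P_0(0)\asymp k^{1/4},\qquad P_1'(0)\asymp k^{3/4}.
\]

Take $q=a(P_0+P_1)$ with $|a|\le\eta k^{-3/4}$, where $\eta$ is a small
absolute constant. Differentiation multiplies the norm of a polynomial of
degree at most $k$ by at most $\sqrt k$. Lemma~\ref{lem:coeff}(iii) then
gives $|q^{(i)}|\le C|a|k^{1/4+i/2}$ on $[-1,1]$ for $i=0,1,2$. In
particular, $|q|$ and $|q'|$ are at most $1/2$ there. So $z+q(z)$ is
increasing on $[-1,1]$ and has one zero $z_0$ in this interval. From
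$z_0=-q(z_0)$ we obtain successively
\[
 z_0=O(|a|k^{1/4}),\quad z_0=-q(0)+O(a^2k),\quad
 z_0=-q(0)+q(0)q'(0)+O(|a|^3k^{7/4}).
\]
The events $\{Z+q(Z)\le0\}$ and $\{Z\le z_0\}$ agree unless
$|q(Z)|\ge1$, which has probability at most $2a^2$. Therefore
\begin{equation}\label{eq:second-order}
 \Pp(Z+q(Z)\le0)-\tfrac12+\phi(0)q(0)
 =\phi(0)a^2P_0(0)P_1'(0)+O(a^2+|a|^3k^{7/4})\ge cka^2 .
\end{equation}
This gives $\cR\ge ck\min\{v,k^{-3/2}\}$.

Next take $q=\sqrt v\,P_0$. By Chebyshev's inequality,
\[
 |\Pp(Z+q(Z)\le0)-\tfrac12|\le\Pp(|Z|\le v^{1/3})+\Pp(|q(Z)|>v^{1/3})\le2v^{1/3}.
\]
Hence $\cR\ge ck^{1/4}\sqrt v-2v^{1/3}$. This is at least a constant
times $k^{1/4}\sqrt v$ once $vk^{3/2}$ exceeds a large absolute constant.
The two choices of $q$ give the second bound in \eqref{eq:three}.

\emph{Step 3: the mixed term.} Let $b'=\min\{b,k^{-3/2}\}$. The third
quantity in \eqref{eq:three} equals $k\sqrt{b'v}$. If $v\ge\eta'b'$, for
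a small absolute constant $\eta'$ fixed below, it is bounded by a
constant times the second. Assume therefore that $v<\eta'b'$.

The even function $w=\phi P_0$ satisfies $w(0)\asymp k^{1/4}$,
$\norm w_\infty\le Ck^{1/4}$ and $\int w^2<1$. So there is
$0<\varepsilon\le4/w(0)^2\le Ck^{-1/2}$ with $|w(\varepsilon)|\le w(0)/2$.
Put $\lambda=\eta b'k^{3/2}\le\eta$, where $\eta$ is again a small
absolute constant. Let $X_j=(Z_j,\xi_j)$ have independent coordinates.
Here $Z_j$ is standard normal, and $\xi_j=\pm1$ with probability
$\lambda/(2n)$ each and $\xi_j=0$ otherwise. Put
\[
 Z=n^{-1/2}\sum_jZ_j,\quad Y=\sum_j\xi_j,\quad K=\sum_j\xi_j^2,\quad
 a=\sqrt{v/\lambda},\quad s=(1+\lambda\varepsilon^2)^{-1/2},
\]
and define
\[
 L=s(Z+\varepsilon Y),\qquad T=sa(K-\lambda)P_0(Z).
\]
This pair is symmetric, $T$ has order at most $k$, and $\gamma\le v$.
Moreover, $\bar\beta\le Cn^{-1/2}+4\lambda\varepsilon^3\le b$ for small
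$\eta$ and large $n$.

All the $\kappa_r$ vanish. Indeed, expand $\prod_{j\in A}L_j$. A term
containing some $\xi_j$ is odd in $\xi_j$, while $T$ is even in it. The
remaining term, and $P_0(Z)$, are independent of the centered variable
$K-\lambda$. Thus $N=\Phi$.

Condition on $(\xi_j)$ and apply \eqref{eq:gauss} to $q=a(K-\lambda)P_0$
at the point $-\varepsilon Y$. Since $\E\Phi(-\varepsilon Y)=1/2$ and
$\E(K-\lambda)=0$,
\[
 F_S(0)-\tfrac12=-a\,\E\big[(K-\lambda)\{w(\varepsilon Y)-w(0)\}\big]+O(kv).
\]
The event $\{K=0\}$ contributes nothing to the expectation. We have
$\E(K\1\{K\ge2\})\le\E K(K-1)\le\lambda^2$, and hence
$\Pp(K=1)\ge\lambda-\lambda^2$. The expectation therefore has absolute
value at least
\[
 \tfrac12\lambda(1-\lambda)^2w(0)-2\lambda^2\norm w_\infty\ge c\lambda k^{1/4},
\]
if $\eta$ is small enough. It follows that
$\cR\ge c\sqrt\eta\,k\sqrt{b'v}-Ckv$. Choosing $\eta'$ small completes
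the proof.
\end{proof}

The last two terms in \eqref{eq:three} have different origins.
Proposition~\ref{prop:linear} shows that the correction $N^*-\Phi$, which
is linear in $T$ but depends on the full law of $L$, has error at most
$C(\beta+k\gamma)$. The mixed term is thus the price of using only the
coefficients $\kappa_r$. The term $k\gamma$ cannot be removed by any
correction linear in $T$, because \eqref{eq:second-order} holds for both
signs of $a$.

\section{Studentization at $(2r+1)/(2r-1)$}\label{sec:student}

In this section constants may depend on $m$. We approximate
$\widehat S_n$ by a statistic of order at most $m+1$ and apply
Corollary~\ref{cor:perturb}.

\subsection{Reduction and truncation}

By scaling, assume $\sigma=1$. Let
$\delta=n^{-1/2}\sum_r\E|g_r|^{p_r}$, so that $\delta\ge n^{-1/2}$. We
may assume that $\delta$ is smaller than any given constant. In
particular $n\ge2m$. The numerator has the Hoeffding decomposition
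\[
 S=\frac{\sqrt n\,(U_n-\theta)}m=\sum_{1\le|A|\le m}S_A,\qquad
 S_A=\frac{\sqrt n}m\binom mr\binom nr^{-1}g_r(X_A)\quad(r=|A|).
\]
Since $(r-1/2)p_r=r+1/2$,
\begin{equation}\label{eq:SA}
 \sum_A\E|S_A|^{p_{|A|}}\le C\delta .
\end{equation}
The operator $D_A=\prod_{j\in A}D_j$ has norm at most $2^{|A|}$ on every
$L^p$ and at most one on $L^2$. Write $S_A=S_A'+S_A''$, where
\[
 S_A'=D_A\big(S_A\1\{|S_A|\le1\}\big),\qquad
 S_A''=D_A\big(S_A\1\{|S_A|>1\}\big).
\]
Let $s^2=n\E(S_{\{1\}}')^2$. Then
$0\le1-s^2\le2n\E|S_{\{1\}}|^3\le C\delta$, so we may assume $s\ge1/2$.
Define
\[
 L_j=S'_{\{j\}}/s,\qquad T=\sum_{|A|\ge2}S_A'/s,\qquad W_0=\sum_A|S_A''| .
\]
We have $\E L_j=0$, $\E L_j^2=1/n$ and $|L_j|\le4$. Since $1<p_r<2$ for
$r\ge2$, \eqref{eq:SA} gives
\begin{equation}\label{eq:basic}
 \sum_j\E|L_j|^3+\sum_j\E L_j^4+\E T^2+\sum_A\E|T_A|^{p_{|A|}}+\E W_0\le C\delta .
\end{equation}
Moreover, $S/s=L+T+O(W_0)$.

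\subsection{The denominator}

Let $U^{(i)}$ be the $U$-statistic computed without $X_i$. From
$nU_n=(n-m)U^{(i)}+mq_i$ we get
$\widehat\sigma^2=(n-1)m^{-2}\sum_i(U_n-U^{(i)})^2$. The Hoeffding
decomposition of $U^{(i)}$ reads
\[
 \frac{\sqrt n}m(U^{(i)}-\theta)=\sum_{A\not\ni i}\frac n{n-|A|}\,S_A .
\]
Therefore, with $|\cdot|$ the Euclidean norm on $\R^n$ and $\1_A$ the
indicator vector of $A$,
\[
 \widehat\sigma=\Big|\sum_AS_A\mathbf c_A\Big|,\qquad
 \mathbf c_A(i)=\sqrt{1-\frac1n}\ \frac{n\1_A(i)-|A|}{n-|A|},\qquad
 |\mathbf c_A-\1_A|\le\frac C{\sqrt n}.
\]
Introduce the random vectors
\[
 \mathbf L=(L_i)_i,\qquad\mathbf D=(D_iT)_i,\qquad
 \mathbf E=\sum_A(L+T)_A(\mathbf c_A-\1_A).
\]
Then $\widehat\sigma/s=|\mathbf L+\mathbf D+\mathbf E|+O(W_0)$. By
orthogonality, $\E|\mathbf D|^2\le C\delta$ and $\E|\mathbf E|^2\le C/n$.
Expanding the square gives
\begin{equation}\label{eq:denominator}
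 \big||\mathbf L+\mathbf D+\mathbf E|^2-1-Q\big|\le W_1,
\end{equation}
where
\[
 Q=\sum_i\Big(L_i^2-\frac1n\Big)+2\sum_iL_iD_iT,\qquad
 W_1=2|\mathbf D|^2+3\sqrt n\,|\mathbf E|^2+\frac{|\mathbf L|^2}{\sqrt n}.
\]
The statistic $Q$ has order at most $m$. By \eqref{eq:basic} and
Lemma~\ref{lem:product},
\begin{equation}\label{eq:Q}
 \E W_1+\E Q^2+\E(LQ)^2\le C\delta .
\end{equation}

\subsection{The adjustment coefficients}

Let $R=T-LQ/2$. It has order at most $m+1$, and $\E R^2\le C\delta$.

\begin{lemma}\label{lem:kappa}
For $0\le r\le m+1$, we have $|\kappa_r(R)|\le C\delta$.
\end{lemma}

\begin{proof}
The coefficient $\kappa_r(T)$ vanishes unless $2\le r\le m$. The exponent
conjugate to $p_r$ is $r+1/2$. By Young's inequality,
\[
 |\kappa_r(T)|\le\sum_{|A|=r}\E\Big|T_A\prod_{j\in A}L_j\Big|
 \le\sum_{|A|=r}\E|T_A|^{p_r}+\big(n\E|L_1|^{r+1/2}\big)^r\le C\delta .
\]
For $r=2$ the last step uses $(n\E|L_1|^{5/2})^2\le n\E|L_1|^3$. For
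$r\ge3$ it uses $|L_1|\le4$.

Let $e_r^{(j)}=\E_je_r$, with $e_{-1}=0$. Then
\[
 e_r=e_r^{(j)}+L_je_{r-1}^{(j)},\qquad
 \sum_jL_je_r^{(j)}=(r+1)e_{r+1},\qquad
 \sum_je_{r-1}^{(j)}=(n-r+1)e_{r-1}.
\]
The first two identities give
\[
 \kappa_r(Q)=\1\{r=1\}\,n\E L_1^3+2(r+1)\kappa_{r+1}(T)
 +2\sum_j\E\big(D_jT\,L_j^2e_{r-1}^{(j)}\big).
\]
The last sum is at most $\{\cE(T)\sum_j\E L_j^4\}^{1/2}\le C\delta$ in
absolute value, because $\E(e_{r-1}^{(j)})^2\le1$. Hence
$|\kappa_r(Q)|\le C\delta$ for $r\le m+2$. Finally,
\[
 Le_r=(r+1)e_{r+1}+\frac{n-r+1}n\,e_{r-1}+\sum_jD_j\big(L_j^2e_{r-1}^{(j)}\big).
\]
By \eqref{eq:div} and \eqref{eq:basic}, the last sum has second moment at
most $C\delta$. Multiply by $Q$, take expectations and use \eqref{eq:Q}.
This gives $|\kappa_r(LQ)|\le C\delta$.
\end{proof}

\subsection{Completion of the argument}

\begin{proof}[Proof of Theorem~\ref{thm:student}]
Let $W_2=W_0+W_1+Q^2+T^2$. By \eqref{eq:basic} and \eqref{eq:Q},
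$\E W_2\le C\delta$. For a small constant $c$, the event $B=\{W_2>c\}$
therefore has probability at most $C\delta$. Outside $B$,
\eqref{eq:denominator} and Taylor's formula show that $\widehat\sigma>0$
and
\[
 s/\widehat\sigma=1-Q/2+O(W_2),\qquad S/s=L+T+O(W_2).
\]
Since $|T|\le1$ there and $|TQ|\le W_2$, multiplication gives
\[
 |\widehat S_n-L-R|\le W:=C(1+L^2)W_2\qquad\text{outside }B .
\]
Each $|S_A''|$ is the square of a square-integrable function of at most
$m$ observations. Hence $W_2$ is a finite sum of squares of statistics of
order at most $m$. It follows that $W$ is a finite sum of squares of
statistics of order at most $m+1$, and \eqref{eq:product} gives
$\E W\le C\delta$. Corollary~\ref{cor:perturb} with $d=m+1$, together
with Lemma~\ref{lem:kappa}, proves \eqref{eq:student}.
\end{proof}

\subsection{Optimality}

We adapt the collision example of \cite{JLWZ}. Coincidences of labels are
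replaced by vanishing sums in a cyclic group, which makes the kernel
canonical in every order.

\begin{proposition}\label{prop:student-sharp}
Let $1\le r\le m$ and $1\le p<p_r$. There are laws and kernels, depending
on $n$, such that $\sigma=1$, the moments $\E|g_r|^p$ and
$\E|g_i|^{p_i}$, $i\ne r$, are bounded in $n$, and
$\sqrt n\,\norm{F_{\widehat S_n}-\Phi}_\infty\to\infty$.
\end{proposition}

\begin{proof}
Since $(r-1/2)p-r<1/2$, we can choose $a$ with
$\max\{0,(r-1/2)p-r\}<a<1/2$. Let $M=\lceil\binom nrn^a\rceil$ and
$\lambda=\binom nr/M$, so that $\lambda n^a\to1$. Let $X_j=(Z_j,J_j)$,
where $Z_j$ is standard normal and $J_j$ is independent of it and uniform
on $\mathbb Z/M\mathbb Z$. For $|A|=r$, let $I_A$ be the indicator of
$\sum_{j\in A}J_j=0$. Then $I_A-1/M$ is symmetric and canonical. Define
\[
 h(X_1,\ldots,X_m)=\sum_{j=1}^mZ_j
 +b_n\sum_{\substack{A\subset\{1,\ldots,m\}\\|A|=r}}\Big(I_A-\frac1M\Big),
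 \qquad b_n=\frac m{\sqrt n}\binom nr\binom mr^{-1}.
\]
We have
$\E|b_n(I_A-1/M)|^p\le2b_n^p/M\le Cn^{(r-1/2)p-r-a}$, which is bounded.
If $r\ge2$, then $g_1(X_1)=Z_1$. If $r=1$, then $\sigma\to1$, and we
divide $h$ by $\sigma$, which does not change $\widehat S_n$. The moment
conditions follow.

Given the labels $J_j$, the difference $q_1-q_2$ is a nondegenerate
normal variable. So $\widehat\sigma>0$ almost surely, and $\widehat S_n$
has the sign of
\[
 n^{-1/2}\sum_jZ_j+K-\lambda,\qquad K=\sum_{|A|=r}I_A .
\]
The $I_A$ are pairwise independent, because of two distinct $r$-sets each
has an index outside the other. Thus $\E K=\lambda$ and
$\E K(K-1)\le\lambda^2$. It follows that $\Pp(K=1)=\lambda+O(\lambda^2)$
and $\Pp(K\ge2)=O(\lambda^2)$. Consequently
\[
 F_{\widehat S_n}(0)-\tfrac12=\E\Phi(\lambda-K)-\tfrac12
 =\lambda\int_0^1\{\phi(0)-\phi(z)\}\,dz+O(\lambda^2).
\]
The integral is positive and $\sqrt n\,\lambda\to\infty$.
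\end{proof}

\end{document}
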